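\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0em}{\bfseries\normalsize}}
\makeatother

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{defn}{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cC}{\mathcal C}

\title{On the Divisibility of Higher Frobenius-Schur Indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We strengthen Cauchy's theorem for semisimple Hopf algebras in the direction of Frobenius' theorem on the equation $g^n=1$. Let $\nu_n(H)$ be the $n$-th Frobenius-Schur indicator of the regular representation. We prove that $\gcd(n,\dim(H)^2)$ divides $\nu_n(H)^2$ for every semisimple Hopf algebra~$H$ and every~$n$. If $H$ is factorizable, we prove that $\gcd(n,\dim(H))$ divides~$\nu_n(H)$, which answers a question of K.~Shimizu for this class. Both results come from a sharp divisibility theorem for the higher Gauss sums of integral modular categories.
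\end{abstract}

\section*{Introduction}

For a finite group~$G$, the number of solutions of the equation $g^n=1$ is a multiple of $\gcd(n,|G|)$. This theorem of F.~G.~Frobenius (cf.~\cite{Frob}) is the quantitative form of Cauchy's theorem: If $n$ is a prime divisor of~$|G|$, it shows that the unit element is not the only solution. In terms of characters, the number of solutions is the $n$-th Frobenius-Schur indicator of the regular representation.

For a semisimple Hopf algebra~$H$, this indicator is the algebraic integer
$$\nu_n(H):=\chi_R(\Lambda_{(1)}\Lambda_{(2)}\cdots\Lambda_{(n)})$$
where $\chi_R$ is the regular character and $\Lambda$ is the integral of counit~$1$ (cf.~\cite{LM}). Y.~Kashina, Y.~Sommerh\"auser, and Y.~Zhu used it to prove Cauchy's theorem in the form proposed by P.~Etingof and S.~Gelaki (cf.~\cite{EG}): Every prime divisor~$p$ of~$\dim(H)$ divides the exponent of~$H$ (cf.~\cite{KSZ}, Par.~3.4). Their argument shows that $\nu_p(H)$ lies in the prime ideal above~$p$, whereas it would be~$1$ if $p$ did not divide the exponent. The theorem was later extended to quasi-Hopf algebras (cf.~\cite{NS1}, Thm.~8.4) and to spherical fusion categories (cf.~\cite{BNRW}).

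These results compare sets of primes and do not see prime powers. K.~Shimizu asked whether Frobenius' theorem itself carries over, i.e., whether every divisor~$n$ of~$\dim(H)$ divides~$\nu_n(H)$. He confirmed this for several families of examples and showed that it fails for quasi-Hopf algebras (cf.~\cite{Sh1}, \cite{Sh2}). Our main result is the following:

\begin{thm}
Suppose that $H$ is a semisimple Hopf algebra and that $n$ is a natural number.
\begin{enumerate}
\item $\gcd(n,\dim(H)^2)$ divides $\nu_n(H)^2$.
\item If $H$ is factorizable, then $\gcd(n,\dim(H))$ divides $\nu_n(H)$.
\end{enumerate}
\end{thm}

The first assertion needs no hypothesis on the structure of~$H$, and Cauchy's theorem follows from the case in which $n$ is a prime. It also holds for quasi-Hopf algebras, and for these it is best possible for every~$n$ in every odd dimension. The second assertion is the exact analogue of Frobenius' theorem. We do not settle Shimizu's question for arbitrary~$H$, where the first assertion falls short of it by a square root.

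Both assertions are deduced from a theorem on the higher Gauss sums $\tau_n=\sum_X d_X^2\theta_X^n$ of a modular category, whose arithmetic has been studied in~\cite{NSW}: If the category is integral of dimension~$D$, then $D\gcd(n,D)$ divides~$\tau_n^2$. The proof is modelled on the classical congruence $\psi^p(\chi)\equiv\chi^p \pmod p$ for the Adams operations of a finite group; that power operations lead to Frobenius' theorem for groups is a known idea (cf.~\cite{DSY}). In a braided category, the role of~$\psi^p$ is taken by cabling, as in the work of M.~Rosso and V.~Jones (cf.~\cite{RJ}). We compute it with the generalized indicators of S.-H.~Ng and P.~Schauenburg (cf.~\cite{NS2}). Our main point is that cabling carries the element of the character ring that encodes~$\tau_n$ to the one that encodes~$\tau_{p^2n}$, up to Galois conjugation, and that after a suitable averaging each such step removes a factor~$p$ from the denominator.

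In Section~\ref{Sec:Mod}, we state the facts about modular categories that we take from the literature. In Section~\ref{Sec:Cab}, we introduce the cabling operator and compute its effect on the relevant elements. In Section~\ref{Sec:Gauss}, we prove the theorem on Gauss sums, treating the prime~$2$ separately. In Section~\ref{Sec:Frob}, we apply it to Hopf algebras. The examples in Section~\ref{Sec:Ex} show in which respects the results cannot be improved.

We work over the complex numbers. Divisibility is always understood in the ring of algebraic integers, $\Qb$ is the field of algebraic numbers, and $\Q_m$ is the $m$-th cyclotomic field. Statements are cited by the number of the paragraph that contains them.

\section{Modular Categories} \label{Sec:Mod}

\subsection{} \label{Ring}
Until the end of Section~\ref{Sec:Gauss}, $\cC$ is an integral modular category, i.e., a modular category in which the dimensions~$d_X$ of the simple objects are positive integers. We denote the set of isomorphism classes of simple objects by~$I$ and their twists by~$\theta_X$, and we put $D:=\sum_{X\in I}d_X^2$. Let $K$ be the Grothendieck ring of~$\cC$ and $A:=K\otimes_\Z\Qb$. We write the elements of this commutative algebra as $y=\sum_{X\in I}y_XX$, and call $y$ rational if all its coefficients~$y_X$ are rational.

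We view the unnormalized S-matrix~$S$ and the diagonal matrix~$T$ of the twists as operators on~$A$, with the conventions of~\cite{BK}, Sec.~3.1. The matrix~$S$ is symmetric, its entries are algebraic integers, and $\overline{S_{XY}}=S_{X^*Y}$. Moreover, $S^2/D$ is the operator $X\mapsto X^*$, which commutes with~$T$. The element $R:=S(1)=\sum_X d_XX$ satisfies $R^2=DR$. By the Verlinde formula, the maps
$$\xi_Y:A\rightarrow\Qb,\quad y\mapsto S(y)_Y/d_Y \qquad (Y\in I)$$
are the distinct algebra homomorphisms from~$A$ to~$\Qb$. We call $\xi_Y(y)$ the eigenvalue of~$y$ at~$Y$. The eigenvalues can be prescribed arbitrarily, and they determine~$y$ via
\begin{equation} \label{Inv}
y_X=\frac1D\sum_{Y\in I}d_YS_{X^*Y}\,\xi_Y(y)
\end{equation}

\begin{defn}
Let $u\in A$ be the element with the eigenvalues $\xi_Y(u)=\theta_Y$. The $n$-th Gauss sum of~$\cC$ is
$$\tau_n:=\sum_{Y\in I}d_Y^2\theta_Y^n=D\,(u^n)_1$$
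\end{defn}

The powers of~$u$ are self-dual, and the multiplication by~$u$ is the operator $U:=S^{-1}TS=STS^{-1}$.

\subsection{} \label{Galois}
Consider the matrices
$$\mathfrak s:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\qquad
\mathfrak t:=\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad
\mathfrak u:=\mathfrak s^{-1}\mathfrak t\mathfrak s=\begin{pmatrix}1&0\\-1&1\end{pmatrix}$$
There are a root of unity~$\zeta$ and a representation~$\rho$ of~$\SL(2,\Z)$ on~$A$ such that $\rho(\mathfrak s)$ is a multiple of~$S$ and $\rho(\mathfrak t)=\zeta^{-1}T$. We then have $\rho(\mathfrak u)=\zeta^{-1}U$. Let $e$ be a common multiple of~$24D$ and the order of~$\rho(\mathfrak t)$. For a unit~$l$ modulo~$e$, let $\sigma_l$ be the automorphism of~$\Q_e$ that raises the $e$-th roots of unity to their $l$-th power.

We need the congruence subgroup theorem and the Galois symmetry in the following form (cf.~\cite{DLN}, Thm.~II; see \cite{CG}, \cite{SZ}, and~\cite{NS2} for the preceding work):

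\begin{thm}
The entries of~$S$ lie in~$\Q_e$, and $\rho$ factors over $\SL(2,\Z/e\Z)$. For every unit~$l$ modulo~$e$, there is a permutation~$\hat\sigma_l$ of~$I$ such that
$$\sigma_l(\xi_Y(X))=\xi_{\hat\sigma_l(Y)}(X)\qquad
\sigma_l^2(\zeta^{-1}\theta_Y)=\zeta^{-1}\theta_{\hat\sigma_l(Y)}$$
for all $X,Y\in I$. The matrix $\rho(\diag(l,l^{-1}))$ is a signed permutation matrix whose underlying permutation is $\hat\sigma_l^{\pm1}$.
\end{thm}

For an integral category, this simplifies as follows:

\begin{lemma}
\leavevmode
\begin{enumerate}
\item We have $\zeta^{24}=1$, $\theta_{\hat\sigma_l(Y)}=\theta_Y^{l^2}$, and $d_{\hat\sigma_l(Y)}=d_Y$.
\item There is a character~$\epsilon$ with values~$\pm1$ such that $\rho(\diag(l,l^{-1}))$ maps $1\in A$ to~$\epsilon(l)1$.
\item If $\sigma_l$ acts on the coefficients, we have $\sigma_l(u)=u^{1/l}$.
\item If $\xi_Y(y)=g(\theta_Y)$ for a function~$g$ with rational values that satisfies $g(\theta^{l^2})=g(\theta)$ for all units~$l$, then $y$ is rational.
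\end{enumerate}
\end{lemma}

\begin{proof}
The dimension homomorphism~$\xi_1$ is rational on~$I$, so that $\hat\sigma_l$ fixes the unit object. This gives the second assertion. It also gives $\zeta^{l^2}=\zeta$ for all~$l$, which implies $\zeta^{24}=1$ and the formula for the twists. The formula for the dimensions follows by applying~$\sigma_l$ to $\sum_X\xi_Y(X)\xi_Y(X^*)=D/d_Y^2$. The last two assertions follow from the equation $\xi_{\hat\sigma_l(Y)}(\sigma_l(y))=\sigma_l(\xi_Y(y))$, which holds for every~$y$ with coefficients in~$\Q_e$.
\end{proof}

\subsection{} \label{GenInd}
The second result that we use is the formula for the generalized Frobenius-Schur indicators (cf.~\cite{NS2}, Sec.~2 and Sec.~5). We apply it to the center of~$\cC$, which is $\cC\boxtimes\cC^{\mathrm{rev}}$:

\begin{thm}
Suppose that $X,Y\in I$, that $V$ is an object of~$\cC$, and that $m$ is a natural number. Then
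$$\nu_m^{X,Y}(V):=\frac1D\sum_{W,W'\in I}\frac{\theta_W^m}{\theta_{W'}^m}\,
S_{XW}\,\overline{S_{YW'}}\;\dim\Hom(W\otimes W',V)$$
is the trace of an endomorphism of $\Hom(X\otimes Y,V^{\otimes m})$ whose $m$-th power is the multiplication by~$\theta_Y/\theta_X$.
\end{thm}

The endomorphism is the rotation of the tensor factors. Other conventions replace~$X$ or~$Y$ by its dual, which has no effect on what follows.

\section{Cabling} \label{Sec:Cab}

\subsection{} \label{Congr}
We fix a prime divisor~$p$ of~$D$ and a valuation~$v$ of~$\Qb$ with $v(p)=1$, and put $b:=v(D)$. For $y\in A$, let $v(y):=\min_Xv(y_X)$. We have $v(yy')\ge v(y)+v(y')$ and $v(T(y))=v(y)$.

\begin{defn}
The cabling operator is the linear map $\psi:A\rightarrow A$ that is given on~$V\in I$ by
$$\psi(V):=\sum_{X\in I}\nu_p^{X,1}(V)\,X$$
\end{defn}

It is related to the $p$-th power in the following way:

\begin{lemma}
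Suppose that $y\in A$ satisfies $v(y)\ge0$.
\begin{enumerate}
\item We have $v(\psi(y))\ge0$.
\item For $X\in I$, we have $v(\psi(y)_X)>0$ if and only if $v((y^p)_X)>0$.
\item If $p=2$, $y$ is rational, and $v(y^2)>0$, then $v(\psi(y))\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $p$-th root~$\eta_X$ of~$\theta_X^{-1}$. For $V\in I$, Theorem~\ref{GenInd} shows that $\psi(V)_X/\eta_X$ is a sum of $p$-th roots of unity with $(V^p)_X$ summands. This proves the first assertion. In the residue field of~$v$, all $p$-th roots of unity become~$1$, so that there
$$\psi(y)_X=\eta_X\sum_Vy_V(V^p)_X\qquad
(y^p)_X=\sum_Vy_V^p(V^p)_X=\Big(\sum_Vy_V(V^p)_X\Big)^p$$
This proves the second assertion. The third follows because $\psi(y)_X/\eta_X$ is a rational number in that case.
\end{proof}

\subsection{} \label{CabForm}
Write $e=qe'$, where $q$ is a power of~$p$ and $e'$ is prime to~$p$. Since $u^e=1$, we can write $u=xw$ with powers $x$ and~$w$ of~$u$ that satisfy $x^q=w^{e'}=1$. The eigenvalue~$\vartheta_Y$ of~$x$ at~$Y$ is the $p$-part of~$\theta_Y$. By Lemma~\ref{Galois}, the coefficients of the powers of~$x$ lie in~$\Q_q$. As $p$ is totally ramified in this field, $v$ is invariant under its Galois group.

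We fix an integer~$j$ with $j\equiv0\pmod q$ and $pj\equiv1\pmod{e'}$.

\begin{prop}
Suppose that $d$ is an integer.
\begin{enumerate}
\item $T^j\psi(w^d)$ is the product of $w^{p^2d}$ and a root of unity.
\item We have
$$T^j\psi(x^d)=c(d)\,x^{p^2d/(1+pd)}$$
where $c(d)=1$ if $p$ is odd, and $c(d)$ is a root of unity that depends only on~$d$ modulo~$4$ if $p=2$.
\end{enumerate}
\end{prop}

\begin{proof}
The definition of~$\psi$ can be written as $\psi(y)=\frac1DST^p(y\cdot T^{-p}(R))$. Since $R=DS^{-1}(1)$, we get
$$\psi(u^d)=ST^p\,(S^{-1}T^dS)\,T^{-p}S^{-1}(1)=U^pT^dU^{-p}(1)$$
Put $\alpha:=1+pd-jp^2d$ and $\beta:=d+j(1-pd)$. Then $\alpha$ is congruent to~$1+pd$ modulo~$q$ and to~$1$ modulo~$e'$, and is therefore a unit modulo~$e$. In $\SL(2,\Z/e\Z)$, we have
$$\mathfrak t^j\mathfrak u^p\mathfrak t^d\mathfrak u^{-p}
=\begin{pmatrix}\alpha&\beta\\-p^2d&1-pd\end{pmatrix}
=\mathfrak u^{p^2d/\alpha}\,\diag(\alpha,\alpha^{-1})\,\mathfrak t^{\beta/\alpha}$$
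Letting both sides act on~$1\in A$, we find
$$T^j\psi(u^d)=\epsilon(\alpha)\,\zeta^{\kappa}\,u^{p^2d/\alpha}
\qquad\text{where}\quad \kappa:=j+d-(\beta+p^2d)/\alpha$$
The powers of~$w$ are the elements~$u^d$ with $d\equiv0\pmod q$, which gives the first assertion.

The powers of~$x$ are the elements~$u^d$ with $d\equiv0\pmod{e'}$. For these, we have
$$\kappa\equiv0\pmod{e'}\qquad \kappa\equiv\frac{pd(d-p)}{1+pd}\pmod q$$
Recall that $\zeta^{24}=1$. If $p$ is odd, it follows that $\zeta^\kappa=1$, and $\epsilon(\alpha)=1$ because $\alpha$ is a square. If $p=2$, the scalar depends only on~$\alpha$ and~$\kappa$ modulo~$8$, and therefore only on~$d$ modulo~$4$.
\end{proof}

\subsection{} \label{Regular}
The lemma and the proposition together allow us to disregard~$w$:

\begin{corollary}
We have $v(w^d)\ge0$ for all integers~$d$. In particular, $v(w^dy)=v(y)$ for all~$y\in A$.
\end{corollary}

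\begin{proof}
Let $-r$ be the minimum of the finitely many numbers~$v(w^d)$, and assume that $r>0$. Choose $\lambda\in\Qb$ with $v(\lambda)=r$. For every~$d$, the element $y:=\lambda w^d$ satisfies $v(y)\ge0$ and $v(y^p)\ge pr-r>0$. Lemma~\ref{Congr} gives $v(\psi(y))>0$, which by Proposition~\ref{CabForm} means that $v(w^{p^2d})>-r$. As every power of~$w$ has the form~$w^{p^2d}$, this contradicts the choice of~$r$.
\end{proof}

\subsection{} \label{Start}
Cabling raises the valuation of the exponent of~$x$ by two, so that our induction will need two starting values:

\begin{prop}
We have $v(x)\ge-b/2$ and
$$v(x^p)\ge
\begin{cases}
-b/2+1/(p-1)&\text{if $p$ is odd}\\
-b/2+1/2&\text{if $p=2$}
\end{cases}$$
\end{prop}

\begin{proof}
We have $\dim\Hom(W\otimes W',R)=d_Wd_{W'}$, so that Equation~(\ref{Inv}) gives
$$\nu_m^{X,Y}(R)=D\,(u^m)_X\,(u^{-m})_Y$$
Here $(u^{-m})_Y$ is the complex conjugate of~$(u^m)_Y$. By Corollary~\ref{Regular} and the Galois invariance of~$v$ on~$\Q_q$, we have $v(u^{\pm m})=v(x^{\pm m})=v(x^m)$. Therefore
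$$\min_{X,Y}\,v(\nu_m^{X,Y}(R))=b+2v(x^m)$$
The left-hand side is nonnegative by Theorem~\ref{GenInd}, which for $m=1$ is the first inequality.

Now let $m=p$, and abbreviate $a_{XY}:=\nu_p^{X,Y}(R)$. This number is the product of a root of unity and a sum of $p$-th roots of unity. The number of summands is divisible by~$p$, because $R^p=D^{p-1}R$. Hence $v(a_{XY})>0$, which for $p=2$ means that $v(a_{XY})\ge1$. If $p$ is odd, we use that $a_{XX}$ lies in the real subfield of~$\Q_p$, so that $v(a_{XX})\ge2/(p-1)$. From $a_{XY}\overline{a_{XY}}=a_{XX}a_{YY}$ and $v(\overline{a_{XY}})=v(a_{XY})$, we get the same bound for all~$a_{XY}$.
\end{proof}

\section{Gauss Sums} \label{Sec:Gauss}

\subsection{} \label{Aver}
In general, Lemma~\ref{Congr} only tells us that a valuation increases, but not by how much. For rational elements, every increase is at least~$1$. We therefore replace the powers of~$x$ by averages that are defined over small fields.

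For a divisor $q'>1$ of~$q$, let $x_{d,q'}$ be the average of the elements~$x^{dl}$ over all~$l$ modulo~$q$ with $l\equiv1\pmod{q'}$. Its eigenvalue at~$Y$ is $\vartheta_Y^d$ if $\vartheta_Y^{dq'}=1$, and is~$0$ otherwise.

\begin{lemma}
Suppose that $\lambda$ is the valuation of a nonzero element of~$\Q_{q'}$. If $v(x^d)\ge\lambda$, then also $v(x_{d,q'})\ge\lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Galois}, $x_{d,q'}$ arises from~$x^d$ by averaging every coefficient over the Galois group of~$\Q_q$ over~$\Q_{q'}$. This averaging is $\Q_{q'}$-linear and maps each $q$-th root of unity to itself or to zero. Since these roots of unity span the valuation ring of~$\Q_q$ over the valuation ring of~$\Q$, the assertion follows.
\end{proof}

Furthermore, let $\hat x_d$ be the average of the elements~$x^{dl}$, where $l$ runs through the squares of the units modulo~$q$. In the next two paragraphs, we show that
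\begin{equation} \label{Bound}
v(\hat x_d)\ge\min\Big(0,\frac{k-b}2\Big)\qquad\text{where}\quad k:=v(d)
\end{equation}
for every natural number~$d$.

\subsection{} \label{Odd}
We begin with the easier case:

\begin{prop}
Inequality~(\ref{Bound}) holds if $p$ is odd.
\end{prop}

\begin{proof}
Fix a primitive $p$-th root of unity~$\omega$, denote the Legendre symbol modulo~$p$ by~$\chi$, and put $\gamma:=\sum_{a=1}^{p-1}\chi(a)\omega^a$, so that $v(\gamma)=1/2$. For $k\ge0$, we define $E_k,F_k\in A$ by
$$(\xi_Y(E_k),\xi_Y(F_k)):=
\begin{cases}
(1,0)&\text{if } \vartheta_Y^{p^k}=1\\[1mm]
\big(\frac{-1}{p-1},\frac{\chi(a)}{p-1}\big)&\text{if } \vartheta_Y^{p^k}=\omega^a\ne1\\[1mm]
(0,0)&\text{otherwise}
\end{cases}$$
These elements are rational by Lemma~\ref{Galois}. If $d=p^kd_0$ with $d_0$ prime to~$p$, a comparison of the eigenvalues shows that
$$\hat x_d=E_k+\chi(d_0)\,\gamma F_k$$

The map $d\mapsto d/(1+pd)$ is a permutation of~$\Z/q\Z$ that multiplies every element by the square of a unit. Proposition~\ref{CabForm} therefore gives $T^j\psi(\hat x_d)=\hat x_{p^2d}$. Using both values of~$\chi(d_0)$, we get
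$$T^j\psi(E_k)=E_{k+2}\qquad T^j\psi(F_k)=F_{k+2}$$

We claim that $v(E_{k+2})\ge\min(0,v(E_k)+1)$. If $v(E_k)\ge0$, this follows from the first assertion of Lemma~\ref{Congr}. Otherwise $v(E_k)=-r$ for a natural number~$r$, and $y:=p^rE_k$ satisfies $v(y)=0$ and
$$y\,(y-p^r)\Big(y+\frac{p^r}{p-1}\Big)=0$$
This shows that $v(y^3)>0$, and therefore $v(y^p)>0$. Lemma~\ref{Congr} yields $v(E_{k+2})>-r$, and the claim follows because $E_{k+2}$ is rational. The same argument applies to~$F_k$, whose eigenvalues are $0$ and~$\pm1/(p-1)$.

The element~$\hat x_d$ is an average of $(p-1)/2$ elements~$x_{dl,p}$. By Proposition~\ref{Start} and Lemma~\ref{Aver}, we thus have $v(\hat x_d)\ge-b/2$ if $k=0$ and $v(\hat x_d)>-b/2$ if $k=1$. The same bounds then hold for~$E_k$ and~$\gamma F_k$. As the valuations of their coefficients lie in~$\frac12\Z\cup\{\infty\}$, the inequalities
$$v(E_k)\ge\min\Big(0,\frac{k-b}2\Big)\qquad
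v(F_k)\ge\min\Big(0,\frac{k-b-1}2\Big)$$
hold for $k=0$ and $k=1$. By the claim, they hold for all~$k$, which implies the assertion.
\end{proof}

\subsection{} \label{Two}
For $p=2$, a cubic equation does not control the $p$-th power, and we have to estimate the relevant squares directly.

\begin{prop}
Inequality~(\ref{Bound}) holds if $p=2$.
\end{prop}

\begin{proof}
(1) Fix a primitive eighth root of unity~$\omega$, and put $i:=\omega^2$. For $k\ge0$ and an eighth root of unity~$\eta$, let $P_k(\eta)$ be the idempotent whose eigenvalue at~$Y$ is~$1$ exactly if $\vartheta_Y^{2^k}=\eta$. Let $Q_k(\eta):=P_k(\eta)-P_k(-\eta)$. These elements are rational by Lemma~\ref{Galois}, and they satisfy
\begin{equation} \label{PQ}
Q_k(\eta)^2=P_k(\eta)+P_k(-\eta)=P_{k+1}(\eta^2)=2P_k(\eta)-Q_k(\eta)
\end{equation}
We put
$$z'_k:=Q_k(1)+iQ_k(i)\qquad z''_k:=Q_k(\omega)+iQ_k(i\omega)\qquad z_k:=z'_k+\omega z''_k$$
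Then $z'_k=x_{2^k,4}$ and $z_k=x_{2^k,8}$, and $\hat x_d$ is a Galois conjugate of~$z_k$ if $v(d)=k$. Since $1,\omega$ is a basis of~$\Z[\omega]$ over~$\Z[i]$, a number in~$\frac12\Z$ is a lower bound for~$v(z_k)$ if and only if it is a lower bound for both $v(z'_k)$ and~$v(z''_k)$. Similarly, for rational elements $y$ and~$y'$, an integer is a lower bound for $v(y+iy')$ if and only if it is one for both $v(y)$ and~$v(y')$.

If $l\equiv1\pmod4$, we have $1+2dl\equiv1+2d\pmod8$ and $c(dl)=c(d)$. The permutation $d\mapsto d/(1+2d)$ of~$\Z/q\Z$ therefore permutes the orbits of the group of units that are congruent to~$1$ modulo~$4$, and likewise modulo~$8$. By Proposition~\ref{CabForm}, the elements $T^j\psi(z_k)$ and $T^j\psi(z'_k)$ are then, up to roots of unity, Galois conjugates of $z_{k+2}$ and~$z'_{k+2}$. In particular,
\begin{equation} \label{Step}
v(z_{k+2})=v(\psi(z_k))\qquad v(z'_{k+2})=v(\psi(z'_k))
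\end{equation}

(2) We prove by induction that $v(z_m)\ge(m-b)/2$ for $m\le b$. For $m=0$ and $m=1$, this follows from Proposition~\ref{Start} and Lemma~\ref{Aver}. Suppose that it holds for all $m\le k+1$, where $r:=b-k\ge2$.

By Equation~(\ref{Inv}), we have $v(P_0(1))\ge-b$. For $m\le\min(k+1,b-2)$, we have $v(Q_m(1))\ge\lfloor(m-b)/2\rfloor\ge m+1-b$. The relation $P_{m+1}(1)=2P_m(1)-Q_m(1)$ therefore gives
\begin{equation} \label{Idem}
v(P_m(1))\ge m-b\qquad\text{for } m\le\min(k+2,b-1)
\end{equation}
Write
$$(1+i)^rz'_k=y_1+iy_2\qquad(1+i)^rz''_k=y_3+iy_4$$
with rational elements $y_1,\ldots,y_4$, which have nonnegative valuation by the induction hypothesis. If $r$ is even, they have the form $\pm2^{r/2}Q_k(\eta)$. If $r$ is odd, they have the form $\pm2^{(r-1)/2}(Q_k(\eta)\pm Q_k(i\eta))$. By Equation~(\ref{PQ}), their squares are as follows:
$$\begin{array}{c|cc}
&y_1^2,\;y_2^2&y_3^2,\;y_4^2\\ \hline
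r\text{ even}&2^rP_{k+1}(\pm1)&2^rP_{k+1}(\pm i)\\
r\text{ odd}&2^{r-1}P_{k+2}(1)&2^{r-1}P_{k+2}(-1)
\end{array}$$
We show that all entries of this table have positive valuation.

For $2^rP_{k+1}(1)$, and for $2^{r-1}P_{k+2}(1)$ if $r$ is odd, this is contained in Inequality~(\ref{Idem}). If $r$ is even, we have $P_{k+1}(-1)=P_{k+1}(1)-Q_{k+1}(1)$ and $v(Q_{k+1}(1))\ge-r/2\ge1-r$. This settles the first column. The third assertion of Lemma~\ref{Congr} and Equation~(\ref{Step}) now give $v(z'_{k+2})\ge1-r/2$, so that
$$v(Q_{k+2}(1))\ge\lfloor1-r/2\rfloor\ge2-r$$

If $r$ is odd, it follows that $P_{k+2}(-1)=P_{k+2}(1)-Q_{k+2}(1)$ has valuation at least~$2-r$, as required. If $r$ is even, we use the identity
$$2P_{k+1}(\pm i)=2P_{k+1}(1)-\big(Q_{k+1}(1)\mp Q_{k+1}(i)\big)-Q_{k+2}(1)$$
which follows from Equation~(\ref{PQ}). The two elements in the bracket are the rational components of $(1+i)z'_{k+1}$, so that their valuation is at least $1-r/2\ge2-r$. All three terms on the right thus have valuation at least~$2-r$, which gives $v(P_{k+1}(\pm i))\ge1-r$ and settles the second column.

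Lemma~\ref{Congr} now shows that $\psi(y_1),\ldots,\psi(y_4)$ have valuation at least~$1$. Therefore $v(z_{k+2})\ge1-r/2=(k+2-b)/2$, which completes the induction.

(3) It remains to treat the case $k>b$. We know that $v(z_b)\ge0$, and therefore $v(z_{b+2m})\ge0$ for all $m\ge0$ by Equation~(\ref{Step}). The residue field of~$\Q_8$ has two elements, so that these elements have reductions~$\bar z_{b+2m}$ in~$K/2K$. By~(1) and the second assertion of Lemma~\ref{Congr}, the nonzero coefficients of $\bar z_{b+2m+2}$ and of~$\bar z_{b+2m}^{\,2}$ occur at the same places, so that these two elements are equal. As $z_{b+2m}=1$ for large~$m$, some power of~$\bar z_b$ is~$1$. Hence no eigenvalue of~$z_b$ is zero, which means that $z_b=x^{2^b}$. We get $v(x^d)\ge0$ for all multiples~$d$ of~$2^b$, and Lemma~\ref{Aver} gives $v(\hat x_d)\ge0$.
\end{proof}

\subsection{} \label{GaussThm}
We can now prove the divisibility theorem for Gauss sums. It costs nothing to include a weight: For $f\in K$, we put
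$$\tau_n(f):=\sum_{Y\in I}d_Y^2\,\theta_Y^n\,\xi_Y(f)$$
so that $\tau_n=\tau_n(1)$.

\begin{thm}
Suppose that $\cC$ is an integral modular category of dimension~$D$, that $n$ is a natural number, and that $f\in K$ has rational eigenvalues. Then $D\gcd(n,D)$ divides~$\tau_n(f)^2$. In particular, it divides~$\tau_n^2$.
\end{thm}

\begin{proof}
Since $\tau_n(f)$ is an algebraic integer, it suffices to compare the two numbers under every valuation~$v$ that lies above a prime divisor~$p$ of~$D$. We use the notation introduced for such a valuation and put $k:=v(n)$.

By Lemma~\ref{Galois}, the substitution of $\hat\sigma_l(Y)$ for~$Y$ shows that $\tau_{nl^2}(f)=\tau_n(f)$ for every unit~$l$. By Equation~(\ref{Inv}), we have $\tau_n(f)=D(u^nf)_1$. Averaging over the units $l\equiv1\pmod{e'}$, we get
$$\tau_n(f)=D\,(\hat x_n\,w^nf)_1$$
Corollary~\ref{Regular} and Inequality~(\ref{Bound}) now yield
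$$2v(\tau_n(f))\ge2b+\min(0,k-b)=b+\min(b,k)=v(D\gcd(n,D))$$
as asserted.
\end{proof}

For the Drinfel'd double of a finite group~$G$ and a rational-valued character~$f$ of~$G$, the weighted sum is $\tau_n(f)=|G|\sum_{g^n=1}f(g)$.

\section{Frobenius' Theorem} \label{Sec:Frob}

\subsection{} \label{Hopf}
Suppose now that $H$ is a semisimple Hopf algebra of dimension~$N$. The modules over its Drinfel'd double~$D(H)$ form an integral modular category~$\cC$ of dimension~$N^2$, whose twist is the action of the inverse of the Drinfel'd element. The module induced from the regular representation of~$H$ is the regular representation of~$D(H)$. The third formula for the indicators (cf.~\cite{KSZ}, Par.~6.4) therefore reads
\begin{equation} \label{Third}
\nu_n(H)=\frac1N\sum_{Y\in I}d_Y^2\,\theta_Y^{-n}=\frac{\overline{\tau_n}}N
\end{equation}
Theorem~\ref{GaussThm} can be applied not only to~$\cC$, but to each of its factors separately:

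\begin{thm}
Suppose that $D(H)$ has a quotient Hopf algebra of dimension~$m$ that is factorizable with respect to the image of the R-matrix. Then
$$\gcd(n,m)\,\gcd(n,N^2/m)$$
divides $\nu_n(H)^2$ for every natural number~$n$.
\end{thm}

\begin{proof}
The modules over the quotient form a modular subcategory~$\cC_1$ of~$\cC$ of dimension~$m$ (cf.~\cite{Tak}). By a theorem of M.~M\"uger (cf.~\cite{Mue}, Thm.~4.2), its centralizer~$\cC_2$ is also modular, and $\cC$ is equivalent to $\cC_1\boxtimes\cC_2$ as a ribbon category. Both factors are integral, $\cC_2$ has dimension~$N^2/m$, and $\tau_n$ is the product of their Gauss sums. By Equation~(\ref{Third}), the complex conjugate of~$\nu_n(H)^2$ is therefore
$$\frac{\tau_n(\cC_1)^2}{m}\cdot\frac{\tau_n(\cC_2)^2}{N^2/m}$$
By Theorem~\ref{GaussThm}, the first factor is divisible by $\gcd(n,m)$ and the second by $\gcd(n,N^2/m)$.
\end{proof}

The theorem stated in the introduction consists of two special cases:

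\begin{corollary}
Suppose that $n$ is a natural number.
\begin{enumerate}
\item $\gcd(n,N^2)$ divides $\nu_n(H)^2$.
\item If $H$ is factorizable, then $\gcd(n,N)$ divides $\nu_n(H)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is the case $m=1$. If $H$ is factorizable with R-matrix~$\mathcal R$, the map $\varphi\otimes h\mapsto(\varphi\otimes\id)(\mathcal R)\,h$ is a Hopf algebra surjection from~$D(H)$ to~$H$ that takes the R-matrix of~$D(H)$ to~$\mathcal R$. We can therefore choose $m=N$, and find that the square of $\nu_n(H)/\gcd(n,N)$ is an algebraic integer. The number itself is then also an algebraic integer.
\end{proof}

To recover Cauchy's theorem, let $p$ be a prime that does not divide the exponent of~$H$. Then $\nu_p(H)=1$ (cf.~\cite{KSZ}, Par.~3.3 and Par.~3.4), so that $p$ cannot divide~$N$ by the first assertion.

\subsection{} \label{Quasi}
The preceding arguments use only the braided category of $D(H)$-modules. The second assertion of Corollary~\ref{Hopf} therefore also holds if $H^*$ is factorizable, and more generally if the module category of~$H$ is Morita equivalent to an integral modular category.

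Moreover, Equation~(\ref{Third}) holds, up to the convention for the twist, for every semisimple quasi-Hopf algebra (cf.~\cite{NS1}, Thm.~4.1; \cite{Sh1}, Sec.~3), and the center of its module category is again an integral modular category of dimension~$N^2$. Theorem~\ref{GaussThm} thus gives:

\begin{corollary}
For a semisimple quasi-Hopf algebra~$H$ and a natural number~$n$, $\gcd(n,\dim(H)^2)$ divides $\nu_n(H)^2$.
\end{corollary}

\section{Examples} \label{Sec:Ex}

\subsection{} \label{Cyclic}
Suppose that $D$ is odd. A nondegenerate quadratic form on~$\Z/D\Z$ defines a modular category whose simple objects have dimension~$1$ and twists~$\omega^{a^2}$, where $\omega$ is a primitive $D$-th root of unity. If $g:=\gcd(n,D)$, then $\tau_n$ is $g$~times a classical quadratic Gauss sum modulo~$D/g$, so that
$$\tau_n^2=\pm D\gcd(n,D)$$
The bound in Theorem~\ref{GaussThm} is therefore attained for all~$n$ and all odd~$D$. Similarly, the group ring of a cyclic group of odd order~$N$ is factorizable and satisfies $\nu_n(H)=\gcd(n,N)$.

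\subsection{} \label{Twisted}
Suppose that $N$ is odd, and let $H$ be the dual group ring of~$\Z/N\Z$, turned into a quasi-Hopf algebra by a cocycle that generates $H^3(\Z/N\Z,\mathbb C^\times)$. The center of its module category is a category of the kind just considered, with $D=N^2$. Hence
$$\nu_n(H)^2=\pm\gcd(n,N^2)$$
for every~$n$, so that the bound in Corollary~\ref{Quasi} is attained. In particular, the square in the first assertion of Corollary~\ref{Hopf} can only be removed by an argument that distinguishes Hopf algebras from quasi-Hopf algebras.

\subsection{} \label{Ising}
Finally, it is not enough in Theorem~\ref{GaussThm} to assume that $D$ is an integer. An Ising category has simple objects of dimensions $1$, $1$, and~$\sqrt2$ with twists $1$, $-1$, and a primitive sixteenth root of unity~$\omega$. We get $D=4$ and $\tau_2^2=4(1+\omega^2)^2$. This number is not divisible by $D\gcd(2,D)=8$, since $(1+\omega^2)^2$ differs from~$\sqrt2$ by a unit.

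\end{document}
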